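\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Ih}{\mathcal{I}_h}
\newcommand{\Mh}{\mathcal{M}_h}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{Global solutions of the differential-difference Kadomtsev-Petviashvili flows
and their continuum limits in $L^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

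\begin{document}
\maketitle

\begin{abstract}
Fu, Huang, Tamizhmani and Zhang connected the differential-difference Kadomtsev-Petviashvili
(D$\Delta$KP) hierarchy with the KP hierarchy by formal expansions in the lattice spacing $h$.
We prove convergence of solutions.
We first show that the D$\Delta$KP equation and the next equation of its hierarchy
generate commuting continuous global flows on $L^2(\Z\times\R)$.
For each $h$ we construct a continuous map of this space onto $L^2(\R^2)$
which preserves the mass and carries the lattice flows exactly to the KP flows.
We then prove that both lattice equations converge to the KP-II equation,
the second at fixed times and the first in Miwa's long-time limit.
The convergence is strong in $L^2$ on every bounded interval of the KP time.
It holds for every real $L^2$ datum and every approximation of it by lattice data,
with no condition of smallness, smoothness, localization or zero mean.
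For the higher flows we show that every smooth decaying solution of the KP hierarchy
is an $L^2$ limit of exact solutions of the D$\Delta$KP hierarchy.
Under a pointwise decay condition the error is $O(h)$.

\vskip 6pt
\noindent\textbf{Keywords:} differential-difference Kadomtsev-Petviashvili hierarchy,
B\"acklund transformation, global well-posedness, continuum limit.\\
\textbf{MSC 2020:} 37K10, 37K35, 37K60, 35Q53
\end{abstract}

\section{Introduction}

The Kadomtsev-Petviashvili (KP) equation
\be\label{KP}
u_t=\tfrac14u_{xxx}+3uu_x+\tfrac34\p_x^{-1}u_{yy}
\ee
is the standard integrable equation in $2+1$ dimensions. For real $u$ it is the KP-II equation,
whose Cauchy problem was solved for all $L^2$ data by Bourgain \cite{Bou}.
With $u=u_2$ and $(t_1,t_2,t_3)=(x,y,t)$, it belongs to the hierarchy
\be\label{KPh}
L_{t_k}=[A_k,L],\qquad L=\p+u_2\p^{-1}+u_3\p^{-2}+\cdots,\qquad A_k=(L^k)_+,\qquad \p=\p_x .
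\ee

The differential-difference KP (D$\Delta$KP) hierarchy \cite{DJM,KVT,FHTZ} is built in the same way
from $\Delta=E-1$, where $Ef_n=f_{n+1}$:
\be\label{dKPh}
\bar L_{t_k}=[\bar A_k,\bar L],\qquad \bar L=h^{-1}\Delta+v+h\bar u_1\Delta^{-1}+\cdots,\qquad \bar A_k=(\bar L^k)_+ .
\ee
We again call the first three times $x,y,t$. Put $\lambda=-1/h$, $\nu=v+\lambda$ and $U=\Delta^{-1}v_x$.
The second and third flows of the field $v=(v_n)_{n\in\Z}$ are
\begin{align}
v_y=\bar K_2&=(1+2\Delta^{-1})v_{xx}+2\lambda v_x+2vv_x,\label{K2}\\
v_t=\bar K_3&=\p_x\bigl[v_{xx}+3\nu v_x+\nu^3+3(\nu+\lambda)U+3U_x\bigr]+3\Delta^{-1}\p_x(U_x+vv_x).\label{K3}
\end{align}
Equation \eqref{K2} is the D$\Delta$KP equation, and \eqref{K3} is the flow $\bar K_3$ of \cite{FHTZ} with its terms regrouped.

Fu, Huang, Tamizhmani and Zhang \cite{FHTZ} showed that the substitution $v_n(x)=hu(x+nh,-nh^2/2)$
gives $\bar K_m=hK_m+O(h^2)$, where $K_m$ is the $m$th KP flow.
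They obtained corresponding relations for symmetries and Hamiltonians.
In their limit \eqref{K3} goes to \eqref{KP}, whereas \eqref{K2} goes to \eqref{KP} in an older limit based on Miwa's transformation.
The method was later applied to the modified hierarchy \cite{LZZ}.
These results are identities between formal series.
The remainders contain growing powers of $\p_x^{-1}\p_y$, and convergence of solutions does not follow.
We also know of no earlier well-posedness theorem for \eqref{K2} or \eqref{K3}.

Convergence of solutions is known for other lattices.
In one space dimension it has been proved down to $L^2$ data for the Ablowitz-Ladik system \cite{KOVW}
and the Fermi-Pasta-Ulam (FPU) system \cite{KL2}; see also \cite{KL1} for the Toda lattice.
In two dimensions KP-II has been derived from FPU lattices \cite{HP,PS},
for solutions of high Sobolev regularity with conditions on their antiderivatives.

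In this paper we prove both limits at the regularity of the first conserved quantity.
Let $\cH$ be the real space $L^2(\Z\times\R)$. We express the substitution of \cite{FHTZ} by
\be\label{Ih}
(\Ih\phi)(x,y)=h^{-1}\phi_n(x-nh)\quad\text{for}\quad -\tfrac12(n+1)h^2<y\le-\tfrac12nh^2,
\ee
so that $\|\Ih\phi\|_{L^2(\R^2)}^2=\frac12\|\phi\|_\cH^2$. The results are as follows.
\begin{itemize}
\item Equations \eqref{K2} and \eqref{K3} generate commuting continuous global flows on $\cH$.
A nonlinear map $\Mh$ of $\cH$ onto $L^2(\R^2)$ carries them exactly to the KP flows
(Theorems \ref{T:gwp}--\ref{T:third}).
\item Whenever $\Ih\phi^h\to u_0$ in $L^2(\R^2)$, the solutions of \eqref{K3} with data $\phi^h$
converge to the KP solution in $C([-T,T];L^2)$ for every $T$.
So do the solutions of \eqref{K2} at time $3t/(2h)$ in a moving frame (Theorems \ref{T:fixed} and \ref{T:miwa}).
\item Every smooth decaying solution of \eqref{KPh} is an $L^2$ limit of exact solutions of \eqref{dKPh} (Theorem \ref{T:all}).
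\end{itemize}
To our knowledge no continuum limit from a lattice to KP-II was known for general $L^2$ data.

Our starting point is the known algebraic fact that the discrete KP hierarchy is a chain of
Darboux-B\"acklund transformations of the KP hierarchy \cite{AvM,Dic,HI}.
A single step of the chain is given by the Miura maps of KP-II, which were studied analytically in \cite{KM,MT,Pom}.
The new point is that the infinite chains in $L^2(\R^2)$ are in homeomorphic correspondence with $\cH$.
Because of this we never need a bilinear estimate that is uniform on the KP time scale.

The paper is arranged as follows. Sec.~\ref{S:2} introduces links and chains.
Sec.~\ref{S:3} shows that the KP flows preserve them.
Sec.~\ref{S:4} constructs the lattice flows, and Sec.~\ref{S:5} proves the continuum limits.
Two appendices contain a bilinear estimate and a family of examples.

\section{Basic notions}\label{S:2}

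All fields are real. We write $\|\cdot\|$ for the $L^2$ norm in the variables that are not displayed,
and $\jb{s}=(1+|s|^2)^{1/2}$. By $C_0$ we mean the continuous functions on $\R^2$ that vanish at infinity.

\begin{defn}
Let $I$ be a closed interval and $U,V\in L^2(\R\times I)$.
A \emph{link} from $U$ to $V$ over $I$ is a function $v\in L^\infty(I;L^2(\R))$ such that, as distributions,
\be\label{link}
v_x=V-U,\qquad v_y=\p_x(U+V+v^2+2\lambda v).
\ee
The set of pairs $(U,V)$ linked over $\R$ is denoted by $\cB$.
A \emph{chain} is a sequence $(U_n)_{n\in\Z}$ with $(U_n,U_{n+1})\in\cB$ for all $n$.
\end{defn}

A pair determines its link, by the first equation. We shall use three symmetries.
The shear $x\mapsto x+2\lambda y$ removes $\lambda$.
When $\lambda=0$, the scaling $(v,U)\mapsto(cv,c^2U)(cx,c^2y)$ preserves links
and multiplies the norms of $v(y)$ and $U$ by $c^{1/2}$.
The reflection $(x,y)\mapsto(-x,-y)$ turns a link from $U$ to $V$ into a link from $V$ to $U$.

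\begin{lem}\label{L:link}
Let $v$ be a link from $U$ to $V$ over $I$.
\begin{enumerate}
\item[(1)] We have $v\in C(I;L^2)$ and
\be\label{energy}
\tfrac12\tfrac{d}{dy}\|v(y)\|^2=\|U(y)\|^2-\|V(y)\|^2 .
\ee
\item[(2)] If $I=[y_0,y_1]$ and $v'$ is a link from $U'$ to $V'$, then
\[
\sup_I\|v(y)-v'(y)\|+\|V-V'\|\le C\bigl(\|v(y_0)-v'(y_0)\|+\|U-U'\|\bigr).
\]
Here $C$ depends only on $|I|$ and on a bound for the norms of $v(y_0),v'(y_0),U,U'$.
\item[(3)] If $I=\R$, then $\|v(y)\|\to0$ as $|y|\to\infty$. Hence $\|U\|=\|V\|$ and
\be\label{flux}
\tfrac12\|v(y)\|^2=\int_{-\infty}^y\!\int(U^2-V^2)=\int_y^{\infty}\!\int(V^2-U^2).
\ee
\item[(4)] The set $\cB$ is weakly sequentially closed.
If pairs in $\cB$ converge strongly, their links converge in $L^2(\R)$ at each $y$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\|v(y)\|_\infty^2\le\|v(y)\|\|v_x(y)\|$, on bounded intervals we have $v\in L^2_yH^1_x$ and $v_y\in L^2_yH^{-1}_x$.
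Thus $v$ is continuous in $L^2$ and the chain rule applies.
For $\eta_\delta(s)=\frac12(|s|-\delta)_+^2$, $\delta\ge0$, it gives
\be\label{entropy}
\frac{d}{dy}\int\eta_\delta(v)\,dx=\int_{|v|>\delta}(U^2-V^2)\,dx .
\ee
As $U=V$ almost everywhere on $\{v=0\}$, the case $\delta=0$ is (1).

For (2), the difference $d=v-v'$ satisfies $d_y=\p_x[d_x+2(U-U')+(v+v'+2\lambda)d]$. So at almost every $y$,
\[
\tfrac{d}{dy}\|d\|^2+\|d_x\|^2\le8\|U-U'\|^2+2\|v+v'\|_\infty^2\|d\|^2 .
\]
By (1), the integral of $\|v+v'\|_\infty^2$ over $I$ is bounded by the stated quantities.
Gronwall's inequality and $V-V'=U-U'+d_x$ give (2).

For (3), $v_x\in L^2(\R^2)$ implies $\|v(y_k)\|_\infty\to0$ along some sequence $y_k\to+\infty$.
Integrate \eqref{entropy} from $y$ to $y_k$, let $k\to\infty$, and then let $\delta\to0$.
We get $\frac12\|v(y)\|^2\le\int_y^\infty\!\int V^2$. Reflection deals with $y\to-\infty$.

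For (4), the links of a bounded sequence of pairs are bounded in $L^\infty_yL^2_x$ by \eqref{flux},
and hence in $L^2_yH^1_x\cap H^1_yH^{-1}_x$ on bounded intervals.
A subsequence converges in $L^2_{\rm loc}(\R^2)$, and weakly in $L^2(\R)$ at each $y$.
The limit satisfies \eqref{link}. If the pairs converge strongly, \eqref{flux} gives convergence of the norms too.
\end{proof}

\begin{defn}\label{D:sol}
A \emph{solution} of \eqref{K2} on a compact interval $I$ is a bounded map $v:I\to\cH$ such that
each $v_n$ is a link from $U_n$ to $U_{n+1}$, where $U_n\to0$ in $L^2(\R\times I)$ as $|n|\to\infty$.
A global solution is a solution on every compact interval.
\end{defn}

In other words, $\Delta^{-1}v_x$ in \eqref{K2} means
$U_n=\sum_{j<n}\p_xv_j=-\sum_{j\ge n}\p_xv_j$, with convergence in $L^2(\R\times I)$.

\section{The KP system}\label{S:3}

\subsection{The KP equation}

We use Bourgain's theorem \cite{Bou} in the following form.
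There is a group $\Phi_t$ of norm-preserving maps of $L^2(\R^2)$, commuting with translations,
such that $\Phi_tu_0$ is continuous in $t$ and solves the Duhamel form of \eqref{KP}.
The maps $\Phi_t$ are Lipschitz on bounded sets, uniformly for bounded $t$.
Data in $H^\infty$ give solutions in $C(\R;H^\infty)$.

These solutions satisfy $\cK(u)=0$ as distributions, where
\[
\cK(u)=u_{xt}-\tfrac14u_{xxxx}-\tfrac32(u^2)_{xx}-\tfrac34u_{yy}.
\]
Conversely, any $u\in C(\R;H^\infty)$ with $\cK(u)=0$ equals $\Phi_tu(0)$,
by the usual $L^2$ estimate for the difference of two solutions.

\begin{lem}\label{L:id}
Let $(U,V)\in\cB$ depend continuously on $t$, with link $v$ and $\nu=v+\lambda$. Put
\[
\cN(v,U)=\p_x\bigl[v_{xx}+3\nu v_x+\nu^3+3\nu U+\tfrac32U_x\bigr]+\tfrac32U_y .
\]
Then $\cK(U)=\cK(V)$ if and only if $v_t=\cN(v,U)$.
\end{lem}

\begin{proof}
With $F=2U+v_x+\nu^2$ we have $v_y=F_x$. Therefore
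\[
\cK(V)-\cK(U)=\p_x^2\bigl[v_t-\tfrac14v_{xxx}-3Uv_x-\tfrac32v_x^2-\tfrac34F_y\bigr].
\]
The chain rule gives $F_y=2U_y+F_{xx}+2\nu F_x$, and the bracket becomes $v_t-\cN(v,U)$.
After testing in $(y,t)$ this distribution lies in $H^{-3}(\R)$, on which $\p_x^2$ is injective.
\end{proof}

\subsection{Darboux transformations}

Fix $2\le q<3$. Let $\cA_q$ be the algebra of functions on $\R^2$ whose derivatives of all orders lie in $L^q$.
Thus $\cA_2=H^\infty$ and $\cA_q\subset C_0$.

\begin{lem}\label{L:jost}
Let $U=w_x$, where $w$ is a $C^1$ function of some parameters with values in $\cA_q$.
\begin{enumerate}
\item[(1)] The equation $m_y=m_{xx}+2\lambda m_x+2Um$ has a positive solution with $m-1\in C_0$,
such that $v=m_x/m$ is $C^1$ with values in $\cA_q$. If $w=0$ for $y\le y_0$, then $v=0$ there.
\item[(2)] If $U\in L^2(\R^2)$, then $v$ is a link from $U$ to $V=U+v_x$ over $\R$.
\item[(3)] Let $t$ be one of the parameters, and let $A=\p^k+\sum_{j<k}a_j\p^j$ with $a_j\in\cA_q$ satisfy
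$[\p_t-A,\p_y-\p^2-2U]=0$. Then $\psi=e^{\lambda x+\lambda^2y+\lambda^kt}m$ satisfies $\psi_t=A\psi$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1) we may take $\lambda=0$. Let $G$ be the forward heat kernel, and
let $Z$ be the Banach space of bounded continuous $m$ with $m_x\in L^q$. We solve $m=1+R_wm$, where
\[
R_wm=2G_x*(wm)-2G*(wm_x).
\]
Recall that $G\in L^{3,\infty}$, that $G_x\in L^{3/2,\infty}$, and that $f\mapsto\p_x^2G*f$ is bounded on $L^q$.
Let $w\in L^q\cap L^8$. Then $wm$ lies in Lebesgue spaces with exponents on both sides of $3$,
and $wm_x$ with exponents on both sides of $3/2$. Hence $R_wm\in C_0$.
The weak Young inequality gives $\|G_x*(wm_x)\|_q\lesssim\|w\|_3\|m_x\|_q$. Altogether
\[
\|R_w\|_{Z\to Z}\lesssim\|w\|_q+\|w\|_8 .
\]
Cut the plane into finitely many horizontal strips, numbered upwards,
so that the operator $R_j$ formed with the restriction of $w$ to the $j$th strip has norm at most $1/2$.
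Since $R_jm$ vanishes below that strip, $R_iR_j=0$ for $i<j$.
Thus $1-R_w=(1-R_1)(1-R_2)\cdots$ is invertible.

The map $w\mapsto m-1$ is analytic from $L^q\cap L^8$ to $Z\cap C_0$ and commutes with translations.
So $m-1$ and all its $(x,y)$-derivatives are $C^1$ in the parameters with values in $Z\cap C_0$.
Since $m\ge1/2$ for large negative $y$, the maximum principle gives $m>0$, and then $\inf m>0$. This proves (1).

The function $v$ satisfies \eqref{link} classically. For $\delta>0$, $\eta_\delta(v)$ has compact support, so \eqref{entropy} holds and
\[
\int\eta_\delta(v(y))\,dx+\int_{-\infty}^y\!\int_{|v|>\delta}V^2\le\|U\|^2 .
\]
Letting $\delta\to0$ gives $v\in L^\infty_yL^2_x$ and $V\in L^2$, which is (2).

For (3), $\psi_t-A\psi$ solves the same heat equation as $\psi$.
Hence $g=(\psi_t-A\psi)/\psi$ solves $g_y=g_{xx}+2(v+\lambda)g_x$.
The properties of $m$ show that $g\in C_0$, so $g=0$ by the maximum principle.
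\end{proof}

\subsection{Invariance of the B\"acklund relation}

For links in the energy space of the modified KP equation, the first statement below goes back to Kenig and Martel \cite{KM}.
We need it for all links, which need not lie in $L^2(\R^2)$.

\begin{thm}\label{T:inv}
If $(U,V)\in\cB$, then $(\Phi_tU,\Phi_tV)\in\cB$ for all $t$. Every $U\in L^2(\R^2)$ belongs to a chain.
\end{thm}

Call a pair \emph{regular} if $U=f_{xx}$ with $f\in C_c^\infty(\R^2)$ and $V$ is given by Lemma \ref{L:jost} with $w=f_x$.
The theorem rests on the following lemma.

\begin{lem}\label{L:dense}
Regular pairs are dense in $\cB$.
\end{lem}

\begin{proof}
Take $\lambda=0$, a pair $(U,V)\in\cB$ with link $v$, and $0<\varepsilon<1$.
Choose $Y$ with $\iint_{|y|>Y}(U^2+V^2)<\varepsilon^2$. Then $\|v(\pm Y)\|\le2\varepsilon$ by \eqref{flux}.
Let $a\in C_c^\infty(\R)$ have integral zero and satisfy $\|a-v(-Y)\|\le\varepsilon/C_Y$,
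where $C_Y\ge1$ is the constant of Lemma \ref{L:link}(2) on $[-Y,Y]$.

We first join $0$ to $a$ by a small link. Let $g=\exp(-\int_{-\infty}^xa)-1\in C_c^\infty(\R)$.
Let $\chi:[0,1]\to[0,1]$ be smooth with $\chi(0)=1$ and $\chi(1)=0$. For $s=-Y-y\in[0,R]$ put
\[
\psi=1+\chi(s/R)e^{s\p_x^2}g,\qquad v'=-\frac{\psi_x}{\psi},\qquad V'=\frac{\psi_s-\psi_{xx}}{2\psi},\qquad U'=V'-v'_x .
\]
The function $\psi$ has a positive lower bound independent of $R$.
Direct calculation shows that $v'$ is a link from $U'$ to $V'$ over $[-Y-R,-Y]$ with end values $0$ and $a$.
Also $\|V'\|\le C_aR^{-1/2}\le\varepsilon$ for large $R$, and then $\|U'\|\lesssim\varepsilon$ by \eqref{energy}.

Now choose regular pairs $(U^k,V^k)$ with $f^k$ supported in $-Y-R<y<Y$,
such that $U^k$ tends in $L^2$ to $U'$ for $-Y-R<y<-Y$ and to $U$ for $|y|<Y$.
Apply Lemma \ref{L:link}(2) first on $[-Y-R,-Y]$ and then on $[-Y,Y]$.
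For large $k$ the pair $(U^k,V^k)$ is within $O(\varepsilon)$ of $(U,V)$ on $y<Y$, and $\|v^k(Y)\|\lesssim\varepsilon$.
For $y>Y$ we have $U^k=0$, so \eqref{energy} gives $\iint_{y>Y}(V^k)^2\lesssim\varepsilon^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:inv}]
Since $\cB$ is closed and $\Phi_t$ is continuous, it suffices to treat a regular pair.
Let $U(t)=\Phi_tf_{xx}$, let $S_0(t)$ be the linear KP group, and put
\[
w(t)=S_0(t)f_x+\tfrac32\int_0^tS_0(s)\,U(t-s)^2\,ds .
\]
Then $w\in C(\R;H^\infty)$ and $U=w_x$. Moreover
\be\label{pot}
U_t=\tfrac14U_{xxx}+3UU_x+\tfrac34w_{yy}\in C(\R;H^\infty).
\ee
Since $\p_x^{-1}\p_y^2f_x\in H^\infty$, the formula for $w$ now gives $w\in C^1(\R;H^\infty)$.

Equation \eqref{pot} is the commutation relation of Lemma \ref{L:jost}(3) for $A=\p^3+3U\p+\frac32(U_x+w_y)$.
With $q=2$ that lemma gives links $v(t)$ satisfying $v_t=(A\psi/\psi)_x=\cN(v,U)$.
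By Lemma \ref{L:id}, the function $V=U+v_x\in C(\R;H^\infty)$ satisfies $\cK(V)=0$. So $V(t)=\Phi_tV(0)$.

For the second statement take regular pairs with $U^k\to U$.
As $\|V^k\|=\|U^k\|$, a subsequence of $V^k$ has a weak limit $V$, and $(U,V)\in\cB$.
Reflection gives a predecessor of $U$, and we iterate in both directions.
\end{proof}

\subsection{The KP hierarchy}

Fix any $M\ge3$ and put $\mathbf t=(t_3,\dots,t_M)$.
We call a solution $L$ of \eqref{KPh}, $k\le M$, \emph{decaying} if $u_2(\mathbf t)=w_x(\mathbf t)\in L^2(\R^2)$ for all $\mathbf t$,
and if $w$ and all $u_j$ belong to $C^1(\R^{M-2};\cA_q)$ for some $2\le q<3$.
Appendix \ref{A:B} gives a family of such solutions depending on an arbitrary function of two variables.

\begin{prop}\label{P:chain}
A decaying solution $L_0$ belongs to a sequence $(L_n)_{n\in\Z}$ of decaying solutions
whose coefficients $u_2$ form a chain at each $\mathbf t$. If $v_n$ are the links,
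$D_n=\p-\lambda-v_n$ and $A_{k,n}=(L_n^k)_+$, then
\be\label{darb}
L_{n+1}D_n=D_nL_n,\qquad \p_{t_k}D_n=A_{k,n+1}D_n-D_nA_{k,n}\qquad(1\le k\le M).
\ee
\end{prop}

\begin{proof}
The Lax equations imply $[\p_{t_k}-A_{k,0},\p_y-A_{2,0}]=0$.
So Lemma \ref{L:jost} gives a common eigenfunction $\psi=m\exp\sum_k\lambda^kt_k$ and a link $v_0=m_x/m$, with $D_0\psi=0$. Put
\[
L_1=D_0L_0D_0^{-1}=L_0+[D_0,L_0]D_0^{-1}.
\]
The coefficients of $L_1-\p$ are $C^1$ with values in $\cA_q$, and the first one is $(w+v_0)_x\in L^2$.

The differential operator $\p_{t_k}D_0+D_0A_{k,0}$ annihilates $\psi$. It therefore equals $BD_0$ for a differential operator $B$.
This gives $\p_{t_k}L_1=[B,L_1]$. Since
\[
B-L_1^k=(\p_{t_k}D_0)D_0^{-1}+D_0(A_{k,0}-L_0^k)D_0^{-1}
\]
has negative order, $B=A_{k,1}$. Iteration gives $L_n$ for $n>0$.

For $n<0$ use the anti-automorphism that fixes $\p$ and sends $f(x,y,\mathbf t)$ to $f(-x,-y,-\mathbf t)$.
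It preserves decaying solutions and reverses the direction of \eqref{darb}.
\end{proof}

\section{The D$\Delta$KP system}\label{S:4}

\subsection{The Cauchy problem}

\begin{thm}\label{T:gwp}
For each $\phi\in\cH$, equation \eqref{K2} has exactly one global solution with $v(0)=\phi$ in the sense of Definition \ref{D:sol}.
It is continuous in $\cH$, and $\|v(y)\|=\|\phi\|$.
For compact $I$, both $v\in C(I;\cH)$ and $U_n\in L^2(\R\times I)$ depend continuously on $\phi$.
\end{thm}

We take $\lambda=0$ and prepare the proof with two lemmas.
Summing \eqref{energy} shows that every solution conserves $\|v(y)\|$ and satisfies
\be\label{mono}
\tfrac12\sum_{j<n}\|v_j(y)\|^2+\int_0^y\!\int U_n^2=\tfrac12\sum_{j<n}\|\phi_j\|^2 .
\ee
The same holds for the linear equation.

Let $(\xi,\theta)\in\R\times(0,2\pi)$ be dual to $(x,n)$.
The linear group $S(y)$ has symbol $e^{iy\omega}$, with $\omega=\xi^2\cot(\theta/2)$.
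Put $\Gamma_n\phi=(\Delta^{-1}\p_xS(y)\phi)_n$, regarded as a function of $(x,y)$.
For $\xi\ne0$ the map $\theta\mapsto\omega$ is a bijection onto $\R$, and
\[
\Bigl|\frac{i\xi}{e^{i\theta}-1}\Bigr|^2=\frac12\Bigl|\frac{\p\omega}{\p\theta}\Bigr| .
\]
By Plancherel's theorem $\sqrt2\,\Gamma_n$ is unitary from $\cH$ onto $L^2(\R^2)$.
Moreover $\Gamma_n\phi\to0$ in $L^2(\R\times I)$ as $|n|\to\infty$, for compact $I$.
This is clear when $\hat\phi$ is smooth with compact support in $\R\times(0,2\pi)$, and follows in general by density.

\begin{lem}\label{L:local}
For small $\phi$ there is a solution $v\in C([-1,1];\cH)$ with $v(0)=\phi$, Lipschitz in $\phi$.
On the ball $\|\phi\|\le\delta$, the map $\phi\mapsto U_n-\Gamma_n\phi\in L^2(\R\times[-1,1])$ has Lipschitz constant $O(\delta)$.
\end{lem}

\begin{proof}
We use a space of Bourgain's type \cite{Bou}. Let $\tau$ be dual to $y$, let $\sigma=\tau-\omega$, and put
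\[
\|v\|_X=\|\mu\,\hat v\|_{L^2},\qquad \mu=\jb\sigma^{0.72}+\jb\sigma^{0.92}\jb\xi^{-1/2}.
\]
Appendix \ref{A:A} proves that
\be\label{bil}
\bigl\|\mu\jb\sigma^{-1}\xi\,\widehat{vv'}\bigr\|_{L^2}\lesssim\|v\|_X\|v'\|_X .
\ee
Let $\chi\in C_c^\infty(\R)$ equal $1$ on $[-1,1]$. For $\frac12<b<1$ one has
$\|\chi\int_0^yf\|_{H^b}\lesssim\|f\|_{H^{b-1}}$ \cite{GTV}. Applying this at each $(\xi,\theta)$, we see that
\[
v\mapsto\chi(y)S(y)\phi+\chi(y)\int_0^yS(y-y')\,\p_x(v^2)(y')\,dy'
\]
is a contraction on a ball of radius $O(\delta)$ in $X$.
At the fixed point, the second term has Lipschitz constant $O(\delta)$ as a function of $\phi$.

Every $v\in X$ has the form $\int e^{i\sigma y}S(y)\phi_\sigma\,d\sigma$ with $\int\|\phi_\sigma\|\,d\sigma\lesssim\|v\|_X$.
So $v$ is continuous in $\cH$. The functions $U_n=\int e^{i\sigma y}\Gamma_n\phi_\sigma\,d\sigma$ satisfy $\|U_n\|\lesssim\|v\|_X$
and tend to zero as Definition \ref{D:sol} requires.
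Finally, $v_x=\Delta U$, and $v_y-\p_x(U+EU)$ has Fourier transform $i\sigma\hat v$.
Hence the fixed point satisfies \eqref{link} on $[-1,1]$.
\end{proof}

The second lemma says that $U_0$ can be prescribed by choosing the data at $n<0$.
It gives uniqueness without assuming that solutions lie in $X$.

\begin{lem}\label{L:control}
Let $\phi^+\in\cH$ be supported in $n\ge0$, let $g\in L^2(\R\times[0,1])$, and let both be small.
There is $\phi^-$ supported in $n<0$, with $\|\phi^-\|\le3\|g\|$,
such that the solution of Lemma \ref{L:local} with datum $\phi^-+\phi^+$ has $U_0=g$ on $[0,1]$.
\end{lem}

\begin{proof}
By the linear version of \eqref{mono}, $\Gamma_0$ sends data supported in $n\ge0$ to functions that vanish for $y>0$.
Extend $f\in L^2(\R\times[0,1])$ by zero. By unitarity $\Gamma_0^{-1}f$ is supported in $n<0$.
Let $F(f)$ be the restriction to $[0,1]$ of $U_0$ for the datum $\Gamma_0^{-1}f+\phi^+$.
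Then $F(0)=0$ by \eqref{mono}, and $F-\mathrm{id}$ has Lipschitz constant at most $1/2$ on a fixed small ball.
So $F(f)=g$ has a solution with $\|f\|\le2\|g\|$. Take $\phi^-=\Gamma_0^{-1}f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:gwp}]
By scaling we may assume that $\phi$ is small.
Conservation of the norm allows us to iterate Lemma \ref{L:local}, which gives existence and continuous dependence.

Let $v$ be any solution on $[0,1]$ with datum $\phi$. For large $N$ apply Lemma \ref{L:control} at the site $-N$, with $g=U_{-N}$.
We obtain data $\phi^N$ that agree with $\phi$ for $n\ge-N$. They tend to $\phi$, because $U_{-N}\to0$.
By Lemma \ref{L:link}(2) and induction on $n$, the solution constructed from $\phi^N$ agrees with $v$ for $n\ge-N$.
Letting $N\to\infty$ identifies $v$ with the solution constructed from $\phi$.
Iteration and reflection cover all times.
\end{proof}

\subsection{Lattice data and chains}

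\begin{thm}\label{T:chain}
The map $\phi\mapsto(U_n)_{n\in\Z}$ given by Theorem \ref{T:gwp} is a homeomorphism of $\cH$ onto the set of chains,
with the product topology of $L^2(\R^2)^{\Z}$. It satisfies
\be\label{iso}
\iint_{y>0}U_n^2=\tfrac12\sum_{j<n}\|\phi_j\|^2,\qquad \iint_{y<0}U_n^2=\tfrac12\sum_{j\ge n}\|\phi_j\|^2 .
\ee
In particular, $\Mh\phi=U_0$ defines a continuous map of $\cH$ onto $L^2(\R^2)$, and $\|\Mh\phi\|=\|\Ih\phi\|$.
\end{thm}

\begin{proof}
Take $\lambda=0$. Formula \eqref{mono} and its reflection give \eqref{iso} with $\le$ in place of $=$. So $(U_n)$ is a chain.
By \eqref{flux},
\[
\tfrac12\sum_{-N\le j<n}\|\phi_j\|^2=\iint_{y>0}(U_n^2-U_{-N}^2)\le\iint_{y>0}U_n^2 .
\]
This and its reflection give equality in \eqref{iso}.

Conversely, let $(U_n)$ be a chain with links $v_n$. All $U_n$ have the same norm,
and summing \eqref{flux} gives $\sum_n\|v_n(y)\|^2\le2\|U_0\|^2$. By scaling this bound may be taken small.
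On $I=[y_0,y_0+1]$ apply Lemma \ref{L:control} with $g=U_0$ and $\phi^+=(v_n(y_0))_{n\ge0}$.
By Lemma \ref{L:link}(2), the chain agrees with the resulting solution for $n\ge0$.
Hence $U_n\to0$ in $L^2(\R\times I)$ as $n\to+\infty$. By reflection the same holds as $n\to-\infty$.
Thus $v$ is a solution. The map is therefore a bijection, with inverse $(U_n)\mapsto v(0)$.

If $\phi^k\to\phi$, then $U_n^k\to U_n$ on bounded intervals of $y$, and the norms converge by \eqref{iso}.
So $U_n^k\to U_n$ in $L^2(\R^2)$.
If $U_n^k\to U_n$ for all $n$, then $\phi_n^k\to\phi_n$ by Lemma \ref{L:link}(4), and $\|\phi^k\|\to\|\phi\|$ by \eqref{iso}.
So $\phi^k\to\phi$. Finally, $\Mh$ is onto by Theorem \ref{T:inv}.
\end{proof}

\subsection{The third flow}

By Theorem \ref{T:inv}, applying $\Phi_t$ to every member of the chain of $\phi$ gives a new chain.
We denote its datum by $\bar\Phi_t\phi$.

A continuous curve $\phi(t)$ in $\cH$ gives functions $v_n(x,y,t)$ by solving \eqref{K2} for each $t$.
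We say that the curve \emph{solves} \eqref{K3} if these functions satisfy \eqref{K3} as distributions in $(x,y,t)$,
with $\Delta^{-1}=\sum_{j<n}$. The variable $y$ is included because, for $L^2$ data, the product $vU$ is defined only for almost every $y$.

\begin{thm}\label{T:third}
(1) The maps $\bar\Phi_t$ form a norm-preserving group on $\cH$, jointly continuous in $(t,\phi)$.
They commute with the flow of \eqref{K2}, and
\be\label{conj}
\Mh\bar\Phi_t=\Phi_t\Mh .
\ee
(2) A continuous curve solves \eqref{K3} if and only if $\cK(U_n)=0$ for all $n$.
Thus $\bar\Phi_t\phi$ solves \eqref{K3}. It is the only solution with datum $\phi$
whose functions $U_n$ lie in Bourgain's uniqueness class for \eqref{KP}.
\end{thm}

\begin{proof}
Part (1) follows from Theorem \ref{T:chain} and the properties of $\Phi_t$,
since the flow of \eqref{K2} translates each $U_n$ in $y$.

For (2), dominated convergence gives $U_n\to0$ in $L^2_{\rm loc}(\R^3)$ as $|n|\to\infty$. Differentiating \eqref{link} gives
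\[
2\p_x(U_x+vv_x)=\Delta(U_y-U_{xx}-2\lambda U_x).
\]
So the last sum in \eqref{K3} converges, and substituting its value yields $\bar K_3=\cN(v,U)$.
By Lemma \ref{L:id}, equation \eqref{K3} holds if and only if $\cK(U_n)$ is independent of $n$.
Since $\cK(U_n)\to0$ as $|n|\to\infty$, this means $\cK(U_n)=0$.
\end{proof}

\subsection{The D$\Delta$KP hierarchy}

\begin{prop}\label{P:lift}
Let $L$ be a decaying solution of the KP hierarchy. For each $h>0$ there is a solution of \eqref{dKPh}, $k\le M$,
whose field $\phi(\mathbf t)=v|_{y=0}$ lies in $\cH$ and satisfies $\Mh\phi(\mathbf t)=u_2(\mathbf t)$ for all $\mathbf t$.
\end{prop}

\begin{proof}
Take the chain of Proposition \ref{P:chain}. The statements on $\phi$ follow from Theorem \ref{T:chain}.
The Lax equations follow by the algebra of \cite{Dic,AvM}, which we recall.

Define $P=(P_n)$ by $P_0=1$ and $P_{n+1}=hD_nP_n$. A pseudo-difference operator $\bar X=\sum_jc_jE^j$ acts on this sequence by
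\[
(\bar XP)_n=\pi(\bar X)_nP_n,\qquad \pi(\bar X)_n=\sum_jc_j(n)P_{n+j}P_n^{-1}.
\]
The operator $P_{n+j}P_n^{-1}$ has leading term $h^j\p^j$ and is differential for $j\ge0$.
So $\pi$ is a bijection onto sequences of pseudo-differential operators of bounded order, and it commutes with $(\cdot)_+$.

Put $\bar L=\pi^{-1}(L_n)$. Since $\pi(E)=hD_n$, we have $\bar L_+=h^{-1}\Delta+v$.
By \eqref{darb}, $\bar LP=PL_0$. Hence $\pi(\bar L^k)=(L_n^k)$ and $\pi(\bar A_k)=(A_{k,n})$.
The second equation in \eqref{darb} now reads $P_{t_k}=\bar A_kP-PA_{k,0}$.
Differentiating $\bar LP=PL_0$ gives $(\bar L_{t_k}-[\bar A_k,\bar L])P=0$, which is \eqref{dKPh}.
\end{proof}

\section{Continuum limits}\label{S:5}

\subsection{Plan for the limits}

We now have two maps from $\cH$ to $L^2(\R^2)$. The map $\Ih$ records all sites at one time and defines the continuum limit.
The map $\Mh$ records one site at all times and respects the flows.
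We shall prove that they have the same limits as $h\to0$.

For a smooth function $w$ on $\R^2$ put
\[
w^s(x,y)=w(x+sh,y-\tfrac12sh^2),\qquad a_n=w^{n+1}-w^n,\qquad V_n=w^n_x .
\]
Then $\p_xa_n=V_{n+1}-V_n$. The error in the linear part of \eqref{link} is
\[
r_n=(\p_y+2h^{-1}\p_x)a_n-\p_x(V_n+V_{n+1}).
\]
From $a_n=\int_n^{n+1}(h\p_x-\frac12h^2\p_y)w^s\,ds$ we get
\be\label{res}
r_n=\Bigl(2\int_n^{n+1}w^s_{xx}\,ds-w^n_{xx}-w^{n+1}_{xx}\Bigr)-\frac{h^2}2\int_n^{n+1}w^s_{yy}\,ds .
\ee
The bracket is an error of the trapezoidal rule, so $r_n=O(h^2)$.

\subsection{Comparison of the two maps}

Let $\cW$ be the class of smooth $w$ such that
\[
|\nabla w|\le C\jb{(x,y)}^{-2},\qquad |\p^\alpha w|\le C\jb{(x,y)}^{-3}\quad(2\le|\alpha|\le4).
\]
Below, $C_w$ depends only on this constant $C$. The next proof is a relative energy argument in the sense of \cite{Daf}.

\begin{lem}\label{L:comp}
For $w\in\cW$, $\phi\in\cH$ and $0<h\le1$,
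\[
\Bigl|\,\|\Mh\phi-w_x\|-\|\Ih\phi-w_x\|\,\Bigr|\le C_wh\,(1+\|\phi\|).
\]
\end{lem}

\begin{proof}
Let $v$ be the solution with datum $\phi$. Put $d_n=v_n-a_n$, $Z_n=U_n-V_n$ and $\rho_n=r_n-\p_x(a_n^2)$. Then $\p_xd_n=Z_{n+1}-Z_n$ and
\[
\p_yd_n=\p_x\bigl(Z_n+Z_{n+1}+d_n^2+2a_nd_n+2\lambda d_n\bigr)-\rho_n .
\]
Multiply by $d_n$, integrate in $x$, and sum over $n<0$. For $y\ge0$ the quantity
\[
e(y)^2=\tfrac12\sum_{n<0}\|d_n(y)\|^2+\int_0^y\!\int Z_0^2
\]
then satisfies
\[
\frac{d}{dy}e^2=\sum_{n<0}\int\bigl(d_n^2\,\p_xa_n-\rho_nd_n\bigr)\,dx .
\]
With $\ell_n=\jb{(x+nh,y-nh^2/2)}$, formula \eqref{res} gives
\[
|a_n|\le C_wh\ell_n^{-2},\qquad|\p_xa_n|\le C_wh\ell_n^{-3},\qquad|\rho_n|\le C_wh^2\ell_n^{-3}.
\]
For $n<0$ the second argument of $\ell_n$ is $y+|n|h^2/2$. Hence
\[
\sum_{n<0}\|a_n(y)\|^2\le C_w\jb y^{-2},\qquad \sum_{n<0}\|\rho_n(y)\|^2\le C_wh^2\jb y^{-4}.
\]
It follows that $|(e^2)'|\le C_wh\jb y^{-2}(e^2+e)$. Gronwall's inequality yields
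\[
|e(\infty)-e(0)|\le C_wh(1+\|\phi\|).
\]
By \eqref{iso} at time $y$, $\sum_{n<0}\|v_n(y)\|^2\to0$ as $y\to\infty$.
So $e(\infty)$ is the norm of $\Mh\phi-w_x$ on the upper half-plane.
By \eqref{Ih}, $e(0)$ is the norm of $\Ih\phi-\Ih(a|_{y=0})$ on that half-plane.
The same argument with $n\ge0$ and $y\le0$ treats the lower half-plane.
Finally $\|\Ih(a|_{y=0})-w_x\|\le C_wh$ by the mean value theorem.
\end{proof}

\begin{cor}\label{C:comp}
Let $\phi^h\in\cH$, and let $u^h$ stay in a compact subset of $L^2(\R^2)$. As $h\to0$,
\[
\|\Ih\phi^h-u^h\|\to0\quad\Longleftrightarrow\quad\|\Mh\phi^h-u^h\|\to0 .
\]
\end{cor}

\begin{proof}
Either condition bounds $\|\phi^h\|$. Cover the compact set by finitely many $\varepsilon$-balls with centres $w_x$, $w\in C_c^\infty(\R^2)$.
By Lemma \ref{L:comp} the two norms differ by at most $2\varepsilon+C_\varepsilon h$.
\end{proof}

\subsection{The limit at fixed times}

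We can now prove the limit of \cite{FHTZ} for solutions.

\begin{thm}\label{T:fixed}
Let $u_0\in L^2(\R^2)$, $u(t)=\Phi_tu_0$, and $\Ih\phi^h\to u_0$ in $L^2$. Then for every $T>0$,
\be\label{lim1}
\sup_{|t|\le T}\|\Ih\bar\Phi_t\phi^h-u(t)\|\to0\qquad(h\to0).
\ee
If $u(t)=w_x(t)$ with $w(t)$ bounded in $\cW$ for $|t|\le T$, then the left side is $O(h+\|\Ih\phi^h-u_0\|)$.
\end{thm}

\begin{proof}
By Corollary \ref{C:comp}, $\Mh\phi^h\to u_0$. By \eqref{conj},
\[
\sup_{|t|\le T}\|\Mh\bar\Phi_t\phi^h-u(t)\|\le C\|\Mh\phi^h-u_0\|\to0 .
\]
The set $\{u(t):|t|\le T\}$ is compact. Applying the corollary with arbitrary times $t=t(h)$ gives \eqref{lim1}.
For the rate, use Lemma \ref{L:comp} in both places instead of the corollary.
\end{proof}

\begin{thm}\label{T:all}
Let $L$ be a decaying solution of the first $M$ flows of the KP hierarchy, where $M$ is arbitrary, and let $u=u_2=w_x$.
The solutions $\phi^h(\mathbf t)$ of the D$\Delta$KP hierarchy given by Proposition \ref{P:lift} satisfy
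\[
\|\Ih\phi^h(\mathbf t)\|=\|u(\mathbf t)\|,\qquad \|\Ih\phi^h(\mathbf t)-u(\mathbf t)\|\to0 .
\]
The convergence is uniform on every compact set of times on which $u$ is continuous in $L^2$.
The error is $O(h)$ on every set of times on which $w$ is bounded in $\cW$.
\end{thm}

\begin{proof}
We have $\Mh\phi^h(\mathbf t)=u(\mathbf t)$. Apply Theorem \ref{T:chain}, Corollary \ref{C:comp} and Lemma \ref{L:comp}.
\end{proof}

\subsection{Miwa's limit of the D$\Delta$KP equation}

At fixed times, Corollary \ref{C:comp} shows that the flow of \eqref{K2} converges to translation in $y$.
The KP dynamics appears at times of order $1/h$.

\begin{thm}\label{T:miwa}
Let $u_0\in L^2(\R^2)$, $u(t)=\Phi_tu_0$, and $\Ih\phi^h\to u_0$ in $L^2$.
Let $v^h(s)$ be the solution of \eqref{K2} at time $s$ with datum $\phi^h$. Then for every $T>0$,
\[
\sup_{|t|\le T}\Bigl\|\bigl(\Ih v^h(\tfrac{3t}{2h})\bigr)\bigl(x,y-\tfrac{3t}{2h}\bigr)-u(x,y,t)\Bigr\|_{L^2(\R^2)}\to0\qquad(h\to0).
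\]
\end{thm}

We need a lattice version of Kato's smoothing estimate \cite{Kat}.

\begin{lem}\label{L:kato}
Let $\kappa_n=\operatorname{sech}^2(x+nh)$, $h\le1/4$ and $\|\phi\|\le R$. The solution with datum $\phi$ satisfies
\[
h^3\sum_n\int_{|y|\le R/h}\int\kappa_n\,(U_n-h^{-1}v_n)^2\,dx\,dy\le C_Rh^{2/3}.
\]
\end{lem}

\begin{proof}
Put $\chi_s=\tanh(x+sh)$. Multiplying \eqref{link} by $\chi_nv_n$ gives
\[
\frac12\frac{d}{dy}\int\chi_nv_n^2=\int\chi_n(U_n^2-U_{n+1}^2)
+\int\kappa_n\bigl[h^{-1}v_n^2-v_n(U_n+U_{n+1})-\tfrac23v_n^3\bigr].
\]
Let $J_n=\int\chi_{n-1/2}U_n^2\,dx$ and $Q_n=(hU_n-v_n)^2+(hU_{n+1}-v_n)^2$.
Both $\chi_n-\chi_{n-1/2}$ and $\chi_{n+1/2}-\chi_n$ are at least $\frac12h(1-h)\kappa_n$. Completing squares, we find
\[
\frac12\frac{d}{dy}\int\chi_nv_n^2\ge J_n-J_{n+1}+\int\kappa_n\Bigl[\frac{Q_n}{4h}-2v_n^2-|v_n|^3\Bigr].
\]
Since $h^2(\p_xv_n)^2\le2Q_n$, the Sobolev and Young inequalities give, at each $y$,
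\[
\int\kappa_n|v_n|^3\le C\|v_n\|^3+C\|v_n\|^{5/2}\|\kappa_n^{1/2}\p_xv_n\|^{1/2}
\le\int\frac{\kappa_nQ_n}{8h}+C_Rh^{-1/3}\|v_n\|^2 .
\]
Integrate over $|y|\le R/h$, sum over $|n|\le N$, and let $N\to\infty$.
The end terms in $J_n$ vanish by Definition \ref{D:sol}.
We obtain $\sum_n\iint\kappa_nQ_n\le C_Rh^{-1/3}$, and the lemma follows.
\end{proof}

The next proof borrows from Killip and Vi\c san \cite{KV} the idea of composing one flow with the inverse of a commuting flow.
Here the two flows are the shift in $n$ and $\Phi_t$. Lemma \ref{L:kato} makes their nonlinear terms cancel.

\begin{proof}[Proof of Theorem \ref{T:miwa}]
Let $U_n(\tau)$ and $v_n(\tau)$ be the chain and links of $\bar\Phi_\tau\phi^h$. Put $\tau_n=nh^3/3$ and
\[
\tilde U_n=U_n(x-nh,y+\tfrac12nh^2,\tau),\qquad \tilde v_n=h^{-1}v_n(x-nh,y+\tfrac12nh^2,\tau).
\]
Then $\tilde U_n(\tau)=\Phi_\tau\tilde U_n(0)$ and $\|\tilde U_n(\tau)\|=\|\Ih\phi^h\|$.
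We consider only those $n$ with $|\tau_n|\le T+1$. For compact $K\subset\R^3$, Lemma \ref{L:kato} gives
\be\label{close}
h^3\sum_n\int_K(\tilde U_n-\tilde v_n)^2\lesssim h^{2/3},\qquad h^3\sum_n\int_K(1+\tilde U_n^2+\tilde v_n^2)\lesssim1 .
\ee

Let $w\in C_c^\infty(\R^2)$, and write $(\cdot,\cdot)$ for the inner product of $L^2(\R^2)$.
Test the second equation of \eqref{link} against $a_n$ and the first against $V_n+V_{n+1}$. Subtracting, we get
\[
2(\tilde U_{n+1}-\tilde U_n,w_x)=(v_n,r_n)-(v_n^2,\p_xa_n).
\]
In the shifted variables, \eqref{res} gives $r_n=-\frac16h^2w_{xxxx}-\frac12h^2w_{yy}+O(h^3)$, and $\p_xa_n=hw_{xx}+O(h^2)$. Define
\[
\mathcal Q(f,w)=(f,\tfrac14w_{xxxx}+\tfrac34w_{yy})+\tfrac32(f^2,w_{xx}).
\]
Then
\be\label{step}
(\tilde U_{n+1}-\tilde U_n,w_x)=-\frac{h^3}{3}\mathcal Q(\tilde v_n,w)+O(h^4)\int(1+\tilde v_n^2),
\ee
where the last integral is over a fixed bounded neighbourhood of the support of $w$.

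Now let $w\in C_c^\infty(\R^2\times(0,1))$ depend also on $\tau$, and put
\[
g_n=\int\bigl(\tilde U_n(\tau),w_x(\tau+\tau_n)\bigr)\,d\tau .
\]
The equation $\cK(\tilde U_n)=0$ says that $\int(\tilde U_n,w_{x\tau})\,d\tau=\int\mathcal Q(\tilde U_n,w)\,d\tau$ for every test function.
Together with \eqref{step} this gives, for a fixed compact $K$,
\begin{align*}
g_{n+1}-g_n&=\frac{h^3}3\int\bigl[\mathcal Q(\tilde U_n(\tau),w(\tau+\tau_{n+1}))-\mathcal Q(\tilde v_n(\tau),w(\tau+\tau_{n+1}))\bigr]\,d\tau\\
&\quad+O(h^4)\int_K(1+\tilde v_n^2).
\end{align*}
By \eqref{close} and the Cauchy-Schwarz inequality, $|g_n-g_0|\lesssim h^{1/3}$ uniformly in $n$.

By Corollary \ref{C:comp}, $\tilde U_0(\tau)=\Phi_\tau\Mh\phi^h\to u(\tau)$ uniformly on $[0,1]$.
The functions $w_x$ are dense in $L^2(\R^2\times(0,1))$.
So for any choice $n=n(h)$, the functions $\tilde U_n(\tau-\tau_n)$ converge weakly to $u(\tau)$ in that space.
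Their norms converge as well, so the convergence is strong. Applying the Lipschitz maps $\Phi_{\tau_n-\tau}$, we obtain
\be\label{shift}
\|\tilde U_n(0)-u(\tau_n)\|^2\le C\int_0^1\|\tilde U_n(\tau-\tau_n)-u(\tau)\|^2\,d\tau\to0 .
\ee

Finally take any $t=t(h)\in[-T,T]$, put $s=3t/(2h)$, and choose $n$ with $|s-nh^2/2|\le h^2$. Then $\tau_n-t=O(h^3)$.
Let $\phi'_j(x)$ be the value of $v^h_{j+n}(s)$ at $x-nh$. This datum satisfies
\[
\Mh\phi'(x,y)=\tilde U_n(x,y+s-\tfrac12nh^2,0),\qquad \Ih\phi'(x,y)=(\Ih v^h(s))(x,y-\tfrac12nh^2).
\]
Translations by $O(h^2)$ tend to the identity uniformly on the compact orbit of $u$.
So \eqref{shift} gives $\|\Mh\phi'-u(t)\|\to0$. Corollary \ref{C:comp} then gives $\|\Ih\phi'-u(t)\|\to0$, and the theorem follows.
\end{proof}

\section{Conclusions}

We have identified the square integrable D$\Delta$KP data with the B\"acklund chains in $L^2(\R^2)$.
This gives global second and third flows and a map $\Mh$ that relates them to the KP flows with no error in $h$.
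For the first Hamiltonians, the relation $\bar H_1=h^2H_1+O(h^3)$ of \cite{FHTZ} becomes the identity $\bar H_1=h^2H_1\circ\Mh$.
Both formal passages from the lattice to the KP equation hold for all real $L^2$ data, in the strong topology and on every bounded time interval.

Some questions remain open. For the flows beyond the third we approximate given decaying solutions,
and we do not solve a Cauchy problem in $L^2$. We know of no such theory for the higher KP flows themselves.
By Theorem \ref{T:third}(2), uniqueness for \eqref{K3} among all continuous curves would follow from
unconditional uniqueness for KP-II in $C(\R;L^2)$.
We have not treated the non-isospectral flows or the higher Hamiltonians of \cite{FHTZ}, which are not defined on all of $L^2$.

\appendix
\section{The bilinear estimate}\label{A:A}

We prove \eqref{bil}. Write $k=(\xi,\theta)$, and note that $\omega$ is odd in $k$.

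\begin{lem}\label{L:meas}
Fix $k$ with $\xi\ne0$ and $0<\theta<2\pi$. The image of Lebesgue measure under
$k_1\mapsto\Omega=\omega(k_1)+\omega(k-k_1)-\omega(k)$ has a density $\varrho$.
There are numbers $s_\pm$, depending on $k$, such that
\[
\varrho(s)\lesssim\min\bigl(|\xi|^{-1},|s||\xi|^{-3}\bigr)\bigl(1+|s|^{0.02}|s-s_\pm|^{-0.02}\bigr)\qquad(\pm s>0),
\]
with an absolute constant.
\end{lem}

\begin{proof}
Put $c_1=\cot(\theta_1/2)$, $c_2=\cot((\theta-\theta_1)/2)$ and
\[
p=\frac1{c_1+c_2}=\frac{\cos(\theta_1-\theta/2)-\cos(\theta/2)}{2\sin(\theta/2)} .
\]
Since $\cot(\theta/2)=(c_1c_2-1)p$, completing the square gives
\[
\Omega=p^{-1}(\xi_1-c_2p\,\xi)^2+p\,\xi^2 .
\]
The range of $p$ is $[-p_-,p_+]$, where $p_+=\frac12\tan(\theta/4)$ and $p_+p_-=\frac14$.
The image of $d\theta_1$ is $2\,dp/\sqrt{(p_+-p)(p+p_-)}$.

Let $s>0$ and $p_0=s/\xi^2$. Let $\alpha$ and $\beta$ be the smaller and the larger of $p_0$ and $p_+$. Integration in $\xi_1$ gives
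\[
\varrho(s)=\frac2{|\xi|}\int_0^\alpha\sqrt{\frac p{p+p_-}}\,\frac{dp}{\sqrt{(\alpha-p)(\beta-p)}} .
\]
The first root is at most $\min(1,2\sqrt{\alpha\beta})$. The remaining integral is
\[
\log\frac{1+\sqrt{\alpha/\beta}}{1-\sqrt{\alpha/\beta}}\lesssim\sqrt{\alpha/\beta}\,(1-\alpha/\beta)^{-0.02}.
\]
Hence $\varrho(s)\lesssim|\xi|^{-1}\min(1,p_0)(1-\alpha/\beta)^{-0.02}$.
With $s_+=\xi^2p_+$ we have $(1-\alpha/\beta)^{-1}\le1+s/|s-s_+|$, which gives the bound.
For $s<0$, exchange $p_+$ and $p_-$.
\end{proof}

By duality, \eqref{bil} is equivalent to
\[
\int B\,f_0f_1f_2\lesssim\prod_j\|f_j\|,\qquad B=\frac{|\xi_0|\,\mu_0}{\jb{\sigma_0}\,\mu_1\mu_2},
\]
for $f_j\ge0$, where the integral is over $\sum_j(k_j,\tau_j)=0$.
Restrict $f_j$ to $\jb{\sigma_j}\sim\Lambda_j$ with $\Lambda_j\ge1$ dyadic. Put $\Lambda=\max_j\Lambda_j$ and
\[
\gamma_j=\max\bigl(|\xi_j|^{1/2},|\xi_j|^{3/2}\Lambda^{-1/2}\bigr)\ge|\xi_j|\Lambda^{-1/4}.
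\]
Let $\{i,j,l\}=\{0,1,2\}$ and fix $(k_j,\tau_j)$. For given $k_i$, the variable $\tau_i$ lies in a set of length $O(\min(\Lambda_i,\Lambda_l))$.
Also $\Omega$ lies in an interval of length $O(\max(\Lambda_i,\Lambda_l))$ on which $|\Omega|\lesssim\Lambda$.
By Lemma \ref{L:meas}, the admissible $(k_i,\tau_i)$ have measure $O(\Lambda_i\Lambda_l\Lambda^{0.02}\gamma_j^{-2})$.
The Cauchy-Schwarz inequality yields
\be\label{block}
\int B_j\,f_0f_1f_2\lesssim\Lambda^{0.01}\|f_0\|\|f_1\|\|f_2\|,\qquad B_j=\gamma_j(\Lambda_i\Lambda_l)^{-1/2}.
\ee

We claim that $B\lesssim\Lambda^{-0.02}(B_0+B_1+B_2)$ pointwise. Note that $\Lambda_j^{0.72}\lesssim\mu_j\lesssim\Lambda_j$.
If $\Lambda=\Lambda_0$, then
\[
|\xi_0|\mu_0/\Lambda_0\lesssim|\xi_0|\Lambda^{-0.28}+|\xi_0|^{1/2}\Lambda^{-0.08}\lesssim\gamma_0\Lambda^{-0.03},
\]
so $B\lesssim\Lambda^{-0.03}B_0$. Otherwise we may assume $\Lambda=\Lambda_1$, and there are three cases.
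\begin{itemize}
\item If $|\xi_1|\le\Lambda^{0.3}$, then $\mu_1\gtrsim\Lambda^{0.77}$. With $|\xi_0|\le\gamma_0\Lambda^{0.25}$ this gives $B\lesssim\Lambda^{-0.02}B_0$.
\item If $|\xi_0|\ge\Lambda^{0.6}$, then $|\xi_0|\le\gamma_0\Lambda^{0.2}$. With $\mu_1\gtrsim\Lambda^{0.72}$ this gives $B\lesssim\Lambda^{-0.02}B_0$.
\item In the remaining case $\gamma_1\ge\Lambda^{0.15}$ and
$|\xi_0|\mu_0\Lambda_0^{-1/2}\lesssim\Lambda^{0.6+0.22}+\Lambda^{0.3+0.42}$.
Hence $B\lesssim\Lambda^{0.1}(\Lambda_0\Lambda_2)^{-1/2}\le\Lambda^{-0.05}B_1$.
\end{itemize}
By \eqref{block}, each dyadic piece is at most $C\Lambda^{-0.01}\prod_j\|f_j\|$.
This is summable over $\Lambda_0,\Lambda_1,\Lambda_2$, and \eqref{bil} is proved.

\section{Decaying solutions of the KP hierarchy}\label{A:B}

We check that the solutions of the $\bar\p$-dressing method \cite{ABF,ZM} satisfy the hypotheses for the rate $O(h)$
in Theorems \ref{T:fixed} and \ref{T:all}. For the KP equation itself their decay is also established in \cite{Chen}.
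In this appendix a bar denotes complex conjugation.

Let $b\in C_c^\infty(\mathbb C\setminus\R)$ satisfy $b(\bar z)=\overline{b(z)}$. No smallness is needed.
Put $\varphi=\sum_{k\le M}z^kt_k$ and $\epsilon=e^{\bar\varphi-\varphi}$, so that $|\epsilon|=1$.
By the theory of generalized analytic functions \cite{Vek}, the operator $f\mapsto f-\bar\p^{-1}(b\epsilon\bar f)$ is invertible on bounded continuous functions of $z$,
with a bound depending only on $b$. Thus
\[
\bar\p\chi=b\epsilon\bar\chi,\qquad \chi=1+\sum_{j\ge1}w_jz^{-j}\quad(z\to\infty)
\]
has a unique solution. Its coefficients $w_j=\pi^{-1}\int z^{j-1}b\epsilon\bar\chi$ are real and smooth in all times.
The dressing method shows that $L=W\p W^{-1}$, with $W=1+\sum_jw_j\p^{-j}$, solves \eqref{KPh}, and that $u_2=-\p_xw_1$.

Let $r=|(x,y)|$ be large and $\mathbf t$ bounded. Say that a function has order $-j$ if its derivatives
containing $l$ differentiations in $(x,y)$ are $O(r^{-j-l})$ for all $l$.
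On the support of $b$ we have $|\varphi'(z)|\gtrsim r$. Define $\alpha_0=1$, $\beta_0=0$ and
\[
\beta_{j+1}=(b\bar\alpha_j-\bar\p\beta_j)/\overline{\varphi'},\qquad \alpha_{j+1}=\bar\p^{-1}(b\bar\beta_{j+1}).
\]
Then $\alpha_j$ and $\beta_j$ have order $-j$. The sum $\sum_{j\le N}(\alpha_j+\epsilon\beta_j)$ solves the $\bar\p$-equation
with error $\epsilon(\bar\p\beta_N-b\bar\alpha_N)$.
It therefore differs from $\chi$ by $O(r^{-N})$, together with all derivatives in $(x,y,\mathbf t)$.

Insert this sum into the formula for $w_j$. The terms containing $\epsilon\bar\alpha_i$ decay rapidly, since the phase has no stationary point.
The other terms have order at most $-1$. As $N$ is arbitrary, every $w_j$ has order $-1$.
Each $u_j$ is a differential polynomial in the $w_i$ without constant term.
Hence $L$ is decaying for any $2<q<3$, and $w=-w_1$ is bounded in $\cW$ for bounded $\mathbf t$.
On the line $y=0$ we have $w_1\sim(\pi x)^{-1}\int|b|^2$, so the solution is nonzero whenever $b\ne0$.

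\end{document}
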